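# Learning deep linear optical interferometers with an optimal number of measurements

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how many noisy transfer-matrix measurements are needed to learn an interferometer with $N$ modes, $L$ phase layers and arbitrary unknown unitary mixers. Let $\varepsilon$ be the noise per matrix element and $\delta$ the required mean-square prediction error. For small $\delta$, and once $N\varepsilon^2$ exceeds a polylogarithmic threshold, the answer is $\Theta\big(N\varepsilon^2L(\log L+1/\delta)\big)$. As $\delta\to0$ we also obtain the exact leading constant, at every noise level. A polynomial-time algorithm attains these bounds with phase settings chosen in advance, and the lower bounds hold for all adaptive protocols. Regression on path features needs a number of measurements exponential in $L$. We prove that protocols varying one layer at a time, which include the existing algebraic reconstructions, lose a factor of order $L$ at small $\delta$, however their data are processed.

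## I. Introduction

Programmable interferometers are a basic component of photonic quantum experiments and optical signal processors [1,2]. Ideal Mach–Zehnder meshes can be programmed from explicit decompositions [3,4]. Circuits that tolerate fabrication errors, such as cascades of multiport mixers and phase layers [5], generally lack such formulas. One therefore learns a model of the chip from measurements and then selects phases on the model.

Kuzmin, Dyakonov and Kulik fitted this model by non-convex optimization [6], and recent experiments also rely on calibrated numerical models [7,8]. Kuzmin, Dyakonov and Straupe [9] observed that the model is linear in features indexed by optical paths. Training then becomes least squares, but it takes $\mathcal O(N^L)$ measurements. Their second, layer-wise method avoids this cost but must be rerun on the device for each target.

The closest earlier work is by Bantysh and co-workers [10,11]. They switch on one phase layer at a time and recover the mixers by eigendecomposition. Without noise, $L-1$ settings suffice [10]. The effect of noise was studied numerically. We are not aware of an earlier determination of the optimal measurement cost under noise.

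In this work we find that cost, in the noise model and error metric of Ref. [9]. Our algorithm updates all mixers of a block from the same measurements, and repeatedly doubles the block length. The main step of the analysis shows that the errors of the layers add in quadrature for every choice of mixers.

Several ingredients are borrowed. The phase gauge, and the use of the all-zero setting as a reference, appear in Ref. [10]. Contracting data with the left and right parts of a model is familiar from wavefront matching [12]. Rebuilding a chain from such contractions is the principle of tensor-train sketching [13,14]. The lower bounds adapt the van Trees method [15] and Fano's method [16].

## II. Mathematical foundations

The device implements
$$
U(\varphi)=\Phi_LU_{L-1}\cdots\Phi_2U_1\Phi_1,\qquad N\ge2,\quad L\ge3 .
$$
The $U_\ell$ are unknown unitaries. Each $\Phi_\ell$ is diagonal with $N$ controllable phases. One measurement at a chosen setting returns $Y=U(\varphi)+G$, where $G$ has independent circular complex Gaussian entries of variance $\varepsilon^2$, with $0<\varepsilon\le1$. Repetitions of a setting count as separate measurements.

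The risk of a model $\hat U$ is
$$
\mathcal R=\frac1N\,\mathbb E\,\|\hat U(\varphi)-U(\varphi)\|_F^2 ,
$$
averaged over the data and a fresh uniformly random setting. Let $M^*(\delta)$ be the least number of measurements with which some protocol achieves $\mathcal R\le\delta$ for all mixers. The number of parameters left after removing the phase gauge is
$$
P=N^2+(L-2)(N^2-N).
$$
Throughout, $C$ and the constants in $O(\cdot)$ are absolute.

**Theorem 1.** Let $0<\delta,\kappa\le1/2$ and $\lambda=\log\frac{NL}{\kappa\delta}$. A nonadaptive algorithm outputs unitary mixers with $\mathcal R\le\delta$, for every device, from
$$
M\le(1+\kappa)\frac{P\varepsilon^2}{2N\delta}+\frac{C}{\kappa^2}\,L\,(N\varepsilon^2+\lambda^2)\log\frac{L}{\kappa\delta}
\tag{1}
$$
measurements. It uses a number of arithmetic operations polynomial in $N$ and $M$.

**Theorem 2.** Suppose a protocol, possibly adaptive, achieves $\mathcal R\le\delta$ for every device with $M$ measurements.

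(a) It satisfies $\displaystyle M\ge\frac{P\varepsilon^2}{2N}\Big(\frac1\delta-1\Big)$.

(b) If $N\ge3$ and $\delta$ is below an absolute constant $\delta_0$, then
$$
M\ge\frac{L\log(L/\delta)}{C\log\big(1+1/(N\varepsilon^2)\big)}\ge\frac1C\,N\varepsilon^2L\log\frac L\delta .
$$

(c) If every setting differs from one fixed base setting in at most $s$ layers, then
$$
M\ge\frac{\varepsilon^2(N-1)(L-2)^2}{8s}\Big(\frac1\delta-4\Big).
$$

For $N\ge3$, $\delta\le\delta_0$ and $N\varepsilon^2\ge\log^2(NL/\delta)$, the theorems give
$$
M^*(\delta)=\Theta\big(N\varepsilon^2L(\log L+1/\delta)\big).
\tag{2}
$$
They also give $M^*(\delta)\sim P\varepsilon^2/(2N\delta)$ in two limits: when $\delta\log L\to0$ within this regime, and when $\delta\to0$ at any fixed $N,L,\varepsilon$.

**Chains.** The outer layers $\Phi_1,\Phi_L$ are known and can be divided out of the data. It therefore suffices to study *chains* $W=(W_0,\dots,W_n)$ of unitaries, with
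$$
F^W=W_n\Phi_n\cdots W_1\Phi_1W_0=A^W_{\ell+1}W_\ell B^W_\ell .
$$
Here
$$
A^W_\ell=W_n\Phi_n\cdots W_\ell\Phi_\ell,\qquad B^W_\ell=\Phi_\ell W_{\ell-1}\cdots\Phi_1W_0,\qquad A^W_{n+1}=B^W_0=I .
$$
The full device has $n=L-2$. A block of consecutive layers, with all other phases set to zero, is a shorter chain.

The gauge change $W_\ell\to g_{\ell+1}W_\ell g_\ell^\dagger$, with diagonal unitaries $g_\ell$ and $g_0=g_{n+1}=I$, preserves $F^W$. It sends $A_\ell\to A_\ell g_\ell^\dagger$ and $B_\ell\to g_\ell B_\ell$.

**Notation.** We write $\|\cdot\|$ for the operator norm and $\mathcal D$ for the diagonal part, so that $\mathbb E\,\Phi^\dagger X\Phi=\mathcal D(X)$ for uniform phases. The unitary polar factor is $\operatorname{pol}$, and $\operatorname{sk}X=(X-X^\dagger)/2$. For phase-dependent matrices, put
$$
\|X\|_2^2=\mathbb E\|X\|_F^2,\qquad \|X\|_c^2=\|\mathbb E X^\dagger X\|,\qquad \|X\|_r=\|X^\dagger\|_c .
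$$
Note that $\|X\|_2\le\sqrt N\|X\|_c$.

## III. The learning algorithm

### A. All-layers update

Let $V$ be a known approximation to the true chain $W$. The overlaps
$$
a_\ell=\mathbb E\,(A_\ell^V)^\dagger A_\ell^W,\qquad b_\ell=\mathbb E\,B^W_\ell(B^V_\ell)^\dagger
$$
are diagonal contractions. They satisfy $a_{n+1}=b_0=I$ and, for $1\le\ell\le n$,
$$
a_\ell=\mathcal D(V_\ell^\dagger a_{\ell+1}W_\ell),\qquad b_\ell=\mathcal D(W_{\ell-1}b_{\ell-1}V_{\ell-1}^\dagger).
\tag{3}
$$
The phases on the two sides of a mixer are independent, so
$$
T_\ell:=\mathbb E\,(A^V_{\ell+1})^\dagger F^W(B^V_\ell)^\dagger=a_{\ell+1}W_\ell b_\ell ,\qquad
c_\ell:=\mathcal D(V_\ell^\dagger T_\ell)=a_\ell b_\ell .
\tag{4}
$$
The second formula is for $\ell\ge1$. Thus $T_\ell$ is exactly the true mixer, up to diagonal factors.

We call $V$ **$\tau$-close** to a device $F$ if some chain $W$ with $F^W=F$ satisfies, for all $\ell$,
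$$
\|V_\ell-W_\ell\|,\ \ \|A^V_\ell-A^W_\ell\|_c,\ \ \|B^V_\ell-B^W_\ell\|_r\ \le\tau,\qquad \sum_{j=0}^n\|V_j-W_j\|\le\sqrt n\,\tau .
\tag{5}
$$
Since $\|A^V_\ell-A^W_\ell\|_c^2=2\|I-\operatorname{Re}a_\ell\|$, this implies $\|a_\ell-I\|\le\tau$ and $|a_\ell|\ge1-\tau^2/2$. The same holds for $b_\ell$.

An **update** takes $V$, a bound $\tau$ and $m$ fresh measurements $Y_i$ at uniformly random settings of the chain. It has three steps.

1. Evaluating $A^V$ and $B^V$ at the $i$th setting, form
$$
\tilde T_\ell=\frac1m\sum_{i=1}^m(A^V_{\ell+1})^\dagger Y_i(B^V_\ell)^\dagger,\qquad \tilde c_\ell=\mathcal D(V_\ell^\dagger\tilde T_\ell)\ \ (\ell\ge1),\qquad \tilde c_0=I .
$$
2. For each $\ell$, minimize $\|\tilde T_\ell^\dagger x\tilde T_\ell-y\|$ over real diagonal $x,y$ with $\|x-I\|,\|y-I\|\le\tau$. This is a convex problem.
3. Set $R_\ell=\operatorname{pol}(x^{1/2}\tilde T_\ell y^{-1/2})$ and $V'_\ell=R_\ell\operatorname{pol}(\tilde c_\ell)^\dagger$.

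For singular matrices any unitary polar factor may be used. For $\ell\ge1$ we also have, exactly,
$$
\tilde c_\ell=\mathcal D(\tilde T_{\ell-1}V_{\ell-1}^\dagger),
\tag{6}
$$
because the corresponding summands differ only by conjugation with $\Phi_\ell$.

### B. Block-wise learning

The update needs an accurate starting point, which we build from short blocks. The integers $h,J,m_*$ and the bounds $\tau$ are specified in Sec. IV B.

1. **Reference.** Average $h$ measurements at the zero setting and take the polar factor. This gives an estimate $\hat F_0$ of $F_0=U(0)$.

2. **Single layers.** Treat each inner layer as a chain $W_1\Phi W_0$.
   - From $h$ random settings, compute for each $p$ a leading right singular vector $r_p$ of $h^{-1}\sum_i\overline{\Phi^{(i)}_{pp}}\,Y_i$.
   - Find a matrix $\Gamma$ with $\|\Gamma\|\le1$ that minimizes $\max_p\|\Gamma^\dagger e_p-r_p\|$. This is again convex.
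   - From $h$ new settings, set $V_1=\operatorname{pol}\big(h^{-1}\sum_iY_i\Gamma^\dagger\Phi^{(i)\dagger}\big)$ and $V_0=V_1^\dagger\hat F_0$.

3. **Doubling.** Adjacent blocks $F^{(1)}$ (earlier) and $F^{(2)}$ (later) combine into the block $F^{(2)}F_0^\dagger F^{(1)}$. Join their estimates through the mixer $V^{(2)}_0\hat F_0^\dagger V^{(1)}_{n_1}$, where $n_1$ is the length of the earlier block. Update the joined chain with $h$ measurements per layer. Repeat along a balanced binary tree until one chain remains.

4. **Refinement.** Update the full chain $J$ times with $nh$ measurements each, and once more with $m_*$ measurements.

No phase setting depends on the data.

## IV. Performance analysis

We use two standard estimates, for $\Lambda\ge1$.

- An $N\times N$ matrix with independent standard complex Gaussian entries has norm at most $C\sqrt{N+\Lambda}$, except with probability $2e^{-\Lambda}$ [17].
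- Let $X_1,\dots,X_m$ be independent copies of an $N\times N$ matrix $X$ with $\|X\|\le u$ and $\|X\|_c,\|X\|_r\le v$. The matrix Bernstein inequality [18] gives, except with probability $2Ne^{-\Lambda}$,
$$
\Big\|\frac1m\sum_iX_i-\mathbb EX\Big\|\le C\big(v\sqrt{\Lambda/m}+u\Lambda/m\big).
\tag{7}
$$

### A. Accuracy of the all-layers update

Put $Z_\ell=\tilde T_\ell-T_\ell$. Let $\Pi_0=\operatorname{sk}$, and for $\ell\ge1$ let $\Pi_\ell$ take the off-diagonal skew-Hermitian part. These are real orthogonal projections. For the full device their ranks sum to $P$.

**Lemma 1.** There is an absolute $\tau_0>0$ with the following property. Suppose $V$ is $\tau$-close to $F$, that $\|Z_\ell\|\le\eta$ for all $\ell$, and that $\tau,\sqrt n\eta\le\tau_0$. Put $\theta=\tau+\sqrt n\eta$. Then $V'$ is $C\sqrt n\eta$-close to $F$, and
$$
\|F^{V'}-F\|_2\le\Big(\sum_{\ell=0}^n\|\Pi_\ell(V_\ell^\dagger Z_\ell)\|_F^2\Big)^{1/2}+C\theta\sqrt{nN}\,\eta .
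\tag{8}
$$
It suffices to solve the convex problems to additive accuracy $\eta$.

**Proof.** Change gauge by $g_\ell=\operatorname{pol}(a_\ell)=I+O(\tau)$, so that every $a_\ell$ is positive. We still have $V_\ell=W_\ell+O(\tau)$ and $a_\ell,b_\ell=I+O(\tau)$. Set $a_0=c_0=I$.

*Step 1: one mixer.* Define $\Delta_\ell=\tilde T_\ell\tilde c_\ell^{-1}-T_\ell c_\ell^{-1}$. Then $\Delta_0=Z_0$, and for $\ell\ge1$,
$$
\Delta_\ell=\big(Z_\ell-T_\ell c_\ell^{-1}\mathcal D(V_\ell^\dagger Z_\ell)\big)\tilde c_\ell^{-1},\qquad \mathcal D(V_\ell^\dagger\Delta_\ell)=0 .
\tag{9}
$$
With $K=W_\ell^\dagger a_{\ell+1}^{-1}\Delta_\ell a_\ell=O(\eta)$, Eq. (4) gives
$$
\tilde T_\ell\tilde c_\ell^{-1}=a_{\ell+1}W_\ell(I+K)a_\ell^{-1}.
$$
Hence $V'_\ell=\operatorname{pol}Q$, where
$$
Q=\alpha W_\ell(I+K)\beta^{-1},\qquad\alpha=x^{1/2}a_{\ell+1},\qquad\beta=y^{1/2}a_\ell|\tilde c_\ell|^{-1}.
$$
Both $\alpha$ and $\beta$ are positive, diagonal and equal to $I+O(\theta)$.

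The pair $x=|a_{\ell+1}|^{-2}$, $y=|b_\ell|^2$ is admissible in the convex problem and has objective value $O(\eta)$. The computed pair therefore gives $Q^\dagger Q=I+O(\eta)$. With $H=W_\ell^\dagger\alpha W_\ell$, this means $H^2-\beta^2=O(\eta)$.

The Hermitian matrix $\Xi=H-\beta$ satisfies $H\Xi+\Xi\beta=H^2-\beta^2$. Thus $2\|\Xi\|\le C\eta+C\theta\|\Xi\|$, and $\Xi=O(\eta)$. It follows that
$$
W_\ell^\dagger Q=I+\Xi\beta^{-1}+\beta K\beta^{-1}+O(\eta^2).
$$
Using $\operatorname{pol}(I+E)=I+\operatorname{sk}E+O(\|E\|^2)$, we get
$$
W_\ell^\dagger V'_\ell=I+\tfrac12[\Xi,\beta^{-1}]+\operatorname{sk}(\beta K\beta^{-1})+O(\eta^2).
$$
The commutator is $O(\theta\eta)$ and has zero diagonal. The matrix $\beta K\beta^{-1}=K+O(\theta\eta)$ has the same diagonal as $K$. Together with (9), this yields
$$
W_\ell^\dagger V_\ell'=I+\Pi_\ell(V_\ell^\dagger Z_\ell)+O(\theta\eta),\qquad
|(W_\ell^\dagger V'_\ell)_{qq}-1|\le|K_{qq}|+C\eta^2 .
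\tag{10}
$$
In particular $\|V'_\ell-W_\ell\|\le C\eta$, which gives the first and last conditions of (5).

*Step 2: the diagonal error.* Diagonal errors can add coherently along the chain, so they need a sharper bound. Fix $\ell\ge1$ and $q$. Write
$$
w=W_\ell e_q,\qquad v=V_\ell e_q,\qquad f=a_{\ell+1},\qquad z=(a_\ell)_{qq}=v^\dagger fw .
$$
By (9), $v^\dagger\Delta_\ell e_q=0$. Therefore
$$
|K_{qq}|=|(zf^{-1}w-v)^\dagger\Delta_\ell e_q|\le C\eta\,\|zf^{-1}w-v\| .
$$
Let $\langle f^k\rangle=w^\dagger f^kw$ and $d=\langle f^4\rangle-z^4$. Cauchy–Schwarz gives $z^2\le\langle f^2\rangle\le\langle f^4\rangle^{1/2}$. Hence $d\ge2z^2(\langle f^2\rangle-z^2)\ge0$, and
$$
\|v-fw/z\|^2=\frac{\langle f^2\rangle-z^2}{z^2}\le Cd ,
$$
$$
\|(f/z-zf^{-1})w\|^2\le C\big(\langle f^4\rangle-2z^2\langle f^2\rangle+z^4\big)\le Cd .
$$
So $|K_{qq}|^2\le C\eta^2d$.

Now split $I-V_\ell'^\dagger W_\ell=X_\ell+\mu_\ell$ into its off-diagonal and diagonal parts. For $\ell\ge1$, (10) gives
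$$
X_\ell=\Pi_\ell(V_\ell^\dagger Z_\ell)+O(\theta\eta),\qquad
\mu_\ell^\dagger\mu_\ell\preceq C\eta^2(d_\ell+\eta^2I),
\tag{11}
$$
where $d_\ell=\mathcal D(W_\ell^\dagger a_{\ell+1}^4W_\ell)-a_\ell^4$.

*Step 3: summing over layers.* Fix $k\ge1$. Let $E_\ell=W_{\ell-1}\Phi_{\ell-1}\cdots W_k\Phi_k$, with $E_k=I$. Replacing one mixer at a time gives
$$
A_k^{V'}-A_k^W=\sum_{\ell=k}^n\Psi_\ell+\sum_{\ell=k}^nA_\ell^{V'}\mu_\ell E_\ell,\qquad
\Psi_\ell=A_\ell^{V'}\Phi_\ell^\dagger X_\ell\Phi_\ell E_\ell .
\tag{12}
$$
For $\ell<j$, the matrix $\Psi_\ell$ equals $A_j^{V'}$ times a matrix that depends only on layers before $j$. Averaging over $\Phi_j$ gives $\mathbb E\Psi_\ell^\dagger\Psi_j=0$, since $\mathcal D(X_j)=0$. The first sum therefore has $\|\cdot\|_c$-norm at most $C\sqrt n\eta$.

For the second sum, averaging over $\Phi_\ell$ shows that
$$
\mathbb EE_\ell^\dagger d_\ell E_\ell=\mathbb EE_{\ell+1}^\dagger a_{\ell+1}^4E_{\ell+1}-\mathbb EE_\ell^\dagger a_\ell^4E_\ell .
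$$
These terms telescope to $I-a_k^4\preceq2\tau^2I$. For every unit vector $u$, (11) then gives
$$
\sum_\ell\mathbb E\|\mu_\ell E_\ell u\|^2\le C\eta^2(\tau^2+n\eta^2)\le C\eta^2\theta^2 .
$$
By the triangle and Cauchy–Schwarz inequalities, the second sum in (12) has $\|\cdot\|_c$-norm at most $C\theta\sqrt n\eta$. Hence $\|A_k^{V'}-A_k^W\|_c\le C\sqrt n\eta$.

To obtain (8), take $k=1$ and write
$$
F^{V'}-F=(A_1^{V'}-A_1^W)W_0+A_1^{V'}(V_0'-W_0).
$$
The last term is orthogonal to every $\Psi_jW_0$, by the same averaging. The squared $\|\cdot\|_2$-norms of these orthogonal terms sum to
$$
\|V_0'-W_0\|_F^2+\sum_{\ell\ge1}\|X_\ell\|_F^2 .
$$
Equations (10) and (11), with the bound on the second sum in (12), now give (8).

*Step 4: the opposite direction.* The preceding steps used only two properties of $x,y$: they are $I+O(\tau)$, and $x^{1/2}\tilde T_\ell y^{-1/2}$ is within $O(\eta)$ of a unitary. Both survive taking adjoints. Using (6), we can therefore apply the same argument to the reversed, adjoint chain. It gives
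$$
\|B_k^{V''}-B_k^{W''}\|_r\le C\sqrt n\eta .
$$
Here $V''_\ell=\operatorname{pol}(\tilde c_{\ell+1})^\dagger R_\ell$ with $\tilde c_{n+1}=I$, and $W''$ is the gauge in which the $b_\ell$ are positive. Directly from the definitions,
$$
B_k^{V'}=\operatorname{pol}(\tilde c_k)B_k^{V''},\qquad B_k^W=\operatorname{pol}(c_k)B_k^{W''}.
$$
The two prefactors differ by $O(\eta)$, so $\|B_k^{V'}-B_k^W\|_r\le C\sqrt n\eta$. This completes (5). ∎

**Lemma 2.** Let $V$ be $\tau$-close to $F$ and independent of the new measurements, and let $m\ge n\Lambda$. Then $Z_\ell=G_\ell+S_\ell$, where each $G_\ell$ has independent complex Gaussian entries of variance $\varepsilon^2/m$. Except with probability $CnNe^{-\Lambda}$, for all $\ell$,
$$
\|S_\ell\|\le C\tau\sqrt{\Lambda/m},\qquad
\|Z_\ell\|\le\eta:=\frac{C\big(\varepsilon\sqrt{N+\Lambda}+\tau\sqrt\Lambda\big)}{\sqrt m}.
\tag{13}
$$

**Proof.** Let $G_\ell$ be the contribution of the measurement noise. Its law follows from unitary invariance, and the Gaussian estimate bounds its norm. The rest, $S_\ell$, is the centred sample mean of
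$$
X=\mathcal AW_\ell\mathcal B-V_\ell,\qquad\mathcal A=(A_{\ell+1}^V)^\dagger A^W_{\ell+1},\qquad\mathcal B=B_\ell^W(B_\ell^V)^\dagger .
$$
By (5), $\|X\|=\|F^W-F^V\|\le\sqrt n\tau$.

The matrices $\mathcal A,\mathcal B$ are unitary, with means $a_{\ell+1},b_\ell$. So $\mathcal A-I$ and $\mathcal B-I$ have both $\|\cdot\|_c$ and $\|\cdot\|_r$ at most $\tau$. The expansions
$$
\begin{aligned}
X&=\mathcal AW_\ell(\mathcal B-I)+(\mathcal A-I)W_\ell+(W_\ell-V_\ell)\\
&=(\mathcal A-I)W_\ell\mathcal B+W_\ell(\mathcal B-I)+(W_\ell-V_\ell)
\end{aligned}
$$
give $\|X\|_c\le3\tau$ and $\|X\|_r\le3\tau$, respectively. Apply (7), using $m\ge n\Lambda$ to absorb its second term. ∎

### B. Accuracy of block-wise learning

We now prove Theorem 1. Let $\omega=\kappa/C_0$, where the absolute constant $C_0$ is chosen last and large enough. With $n=L-2$, take
$$
\Lambda=C\log\frac{NL}{\omega\delta},\qquad h=\Big\lceil\frac{N\varepsilon^2+\Lambda^2}{\omega^2}\Big\rceil,
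$$
$$
J=\Big\lceil\log_8\frac1{\omega\sqrt\delta}\Big\rceil,\qquad
m_*=\Big\lceil\frac{(1+\kappa)P\varepsilon^2}{2N\delta}\Big\rceil+nh .
$$
Put $\sigma=\varepsilon\sqrt{(N+\Lambda)/h}$ and $\chi=\sqrt{1+\Lambda/N}$. Since $\varepsilon\le1$,
$$
\chi\sigma\le\sqrt2\,\omega,\qquad\chi\sqrt{\Lambda/h}\le\sqrt2\,\omega .
\tag{14}
$$
We use polynomially many concentration bounds in $N,L,J$. For a suitable constant in $\Lambda$, they all hold except with probability $\omega^2\delta$. We work on this event.

*Single layers.* First, $\hat F_0=F_0+O(\omega)$. The average that defines $r_p$ has mean $W_1e_pe_p^\dagger W_0$. By (7) and the Gaussian estimate, it deviates from this mean by $O(\omega)$.

The mean has rank one and singular value $1$. By singular-vector perturbation [19], $r_p$ is within $O(\omega)$ of $W_0^\dagger e_p$ up to a phase, which we absorb into the gauge. Since $W_0$ is admissible in the problem for $\Gamma$, we get $\mathcal D(W_0\Gamma^\dagger)=I+O(\omega)$. Solving that problem to accuracy $\omega$ suffices.

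The second average has mean $W_1\mathcal D(W_0\Gamma^\dagger)$, and its noiseless summands are contractions. Given the phases, its noise has independent Gaussian rows with a common covariance at most $\varepsilon^2I/h$. So this average also deviates by $O(\omega)$. Hence $V_1=W_1+O(\omega)$ and $V_0=W_0+O(\omega)$. Every single-layer estimate is thus $\tau_*$-close, where $\tau_*=\tau_0/4$.

*Doubling.* Suppose two adjacent blocks are $\tau_*$-close and $\|\hat F_0-F_0\|\le\tau_*$. We check (5) for the joined chain.

- The joining mixer has error at most $3\tau_*$.
- A product $A_\ell$ or $B_\ell$ that crosses the joint has four factors: a product from each block, an end mixer, and $\hat F_0^\dagger$. They are independent and unitary, so their errors add, giving at most $4\tau_*$.
- The sum of the mixer errors is at most $(\sqrt{n_1}+\sqrt{n_2}+1)\tau_*\le4\sqrt{n_1+n_2}\,\tau_*$.

The joined chain is therefore $4\tau_*$-close. By Lemmas 1 and 2, an update with $h$ measurements per layer changes the closeness bound as
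$$
\tau\longmapsto C\sigma+C\tau\sqrt{\Lambda/h}\le C\sigma+\tau/8 .
\tag{15}
$$
For large $C_0$, this restores $\tau_*$-closeness, and the induction continues to the root. The algorithm uses these deterministic bounds as its inputs $\tau$.

*Refinement.* After $J$ further updates, (15) gives $\tau\le8^{-J}+C\sigma$.

Consider the last update. Since $P\ge nN^2/2$ and $m_*\ge nh$,
$$
\varepsilon\sqrt{n(N+\Lambda)/m_*}\le\min\{2\chi\sqrt\delta,\ \sigma\}.
$$
Together with (13), (14) and $8^{-J}\le\omega\sqrt\delta$, this gives
$$
\tau\sqrt{n\Lambda/m_*}\le C\omega\sqrt\delta,\qquad
\sqrt n\eta\le C\min\{\chi\sqrt\delta,\ \omega\},\qquad
\theta\le C(8^{-J}+\sigma).
\tag{16}
$$
In particular $\theta\sqrt n\eta\le C\omega\sqrt\delta$. Substituting $Z_\ell=G_\ell+S_\ell$ into (8), we obtain
$$
\frac{\|F^{V'}-F\|_2}{\sqrt N}\le\Big(\frac1N\sum_\ell\|\Pi_\ell(V_\ell^\dagger G_\ell)\|_F^2\Big)^{1/2}+C\omega\sqrt\delta .
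$$
The sum consists of the squares of $P$ real Gaussian coordinates, each of variance $\varepsilon^2/(2m_*)$. The first term therefore has mean square $P\varepsilon^2/(2Nm_*)\le\delta/(1+\kappa)$.

On the exceptional event the loss is at most $4$, because the output is unitary. Minkowski's inequality gives
$$
\sqrt{\mathcal R}\le\sqrt\delta\,\big[(1+\kappa)^{-1/2}+C\omega\big]\le\sqrt\delta
$$
for large $C_0$.

The total number of measurements is at most $m_*+nh(3+\lceil\log_2n\rceil+J)$, which proves (1). The computation consists of matrix products, singular value decompositions and semidefinite programs of size polynomial in $N$, all needed only to inverse-polynomial accuracy. ∎

### C. Lower bounds

To prove Theorem 2, draw $W_0,\dots,W_n$ independently from Haar measure, with $n=L-2$, and bound the average risk. We may fix the protocol's internal randomness.

Averaging $\Phi_L^\dagger\hat U\Phi_1^\dagger$ over the outer phases does not increase the loss. So the output may be taken to be an element $\hat F$ of the real Hilbert space with inner product $\langle X,X'\rangle=\operatorname{Re}\mathbb E\operatorname{tr}X^\dagger X'$. Projection onto a ball lets us assume $\|\hat F\|_2\le\sqrt N$.

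**A van Trees inequality.** Let $\partial_j$ be derivatives along smooth flows on the mixers that preserve Haar measure. Let $\psi_j(W)$ be smooth and orthonormal for every $W$. Let $p_W$ be the likelihood of the data, and $\zeta_j=\partial_j\log p_W$.

Even for adaptive settings $\varphi_i$, the score $\zeta_j$ is a sum of martingale differences. Hence
$$
\mathbb E[\zeta_j\mid W]=0,\qquad\mathbb E\zeta_j^2=\frac2{\varepsilon^2}\sum_{i=1}^M\mathbb E\|\partial_jF(\varphi_i)\|_F^2 .
$$
The Haar integral of $\partial_j\big(\langle\hat F-F,\psi_j\rangle p_W\big)$ vanishes. Summing over $j$ and integrating over the data gives
$$
\sum_j\mathbb E\langle\partial_jF,\psi_j\rangle=\mathbb E\Big\langle\hat F-F,\ \sum_j\partial_j\psi_j+\sum_j\zeta_j\psi_j\Big\rangle .
$$
The two sums on the right are uncorrelated. By Cauchy–Schwarz,
$$
\Big(\sum_j\mathbb E\langle\partial_jF,\psi_j\rangle\Big)^2\le N\delta\Big(\mathbb E\Big\|\sum_j\partial_j\psi_j\Big\|_2^2+\sum_j\mathbb E\zeta_j^2\Big).
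\tag{17}
$$

**Proof of (a).** Let $j=(\ell,X)$, where $X$ runs through an orthonormal basis of the range of $\Pi_\ell$. Use the flow $W_\ell\to W_\ell e^{tX}$, and set
$$
\psi_j=\partial_jF=A_{\ell+1}W_\ell XB_\ell .
$$
These $P$ functions are orthonormal. Within one layer this follows from unitarity. Across layers it follows by averaging over the later phase layer, as after (12).

For $\ell\ge1$, use the basis $(e_pe_q^\dagger-e_qe_p^\dagger)/\sqrt2$ and $i(e_pe_q^\dagger+e_qe_p^\dagger)/\sqrt2$ with $p<q$. For diagonal $\Phi$ it gives
$$
\sum_XX\Phi X=\Phi-(\operatorname{tr}\Phi)I .
\tag{18}
$$
Thus $\sum_XX^2=-(N-1)I$ for $\ell\ge1$. For $\ell=0$, the additional elements $ie_pe_p^\dagger$ make the sum $-NI$. Therefore $\sum_j\partial_j\psi_j=-(P/N)F$.

Also $\|\partial_jF(\varphi)\|_F=1$ at every setting. Equation (17) becomes
$$
P^2\le N\delta\,\big(P^2/N+2MP/\varepsilon^2\big),
$$
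which is (a). ∎

**Proof of (c).** Absorb the base setting into the mixers. This changes neither the prior nor the loss. Keep the $P'=nN(N-1)$ functions $\psi_j$ with $\ell\ge1$, but now use the flows
$$
(W_\ell,W_{\ell-1})\to(W_\ell e^{tX},\ e^{-tX}W_{\ell-1}).
$$
Then $\partial_jF$ is $F$ with $\Phi_\ell$ replaced by $[X,\Phi_\ell]$. It vanishes when $\Phi_\ell=I$, and its Frobenius norm is always at most $2$. Consequently
$$
\sum_j\mathbb E\zeta_j^2\le8MsN(N-1)/\varepsilon^2 .
$$
Since $\mathcal D(X)=0$, we have $\langle\partial_jF,\psi_j\rangle=1$.

Finally, $\partial_j\psi_j$ is $F$ with $\Phi_\ell$ replaced by $X^2\Phi_\ell-X\Phi_\ell X$. By (18), $\|\sum_j\partial_j\psi_j\|_2\le2n(N-1)\sqrt N$. Substitution into (17) yields
$$
\frac1\delta\le4+\frac{8Ms}{\varepsilon^2n^2(N-1)},
$$
which is (c). ∎

**Proof of (b).** We first bound the probability that $W$ lies near a fixed chain $V$. Put $\gamma=8\delta\le1/10$ and $t=2\gamma/(n+1)$. Extend (3) by $b_{n+1}=\mathcal D(W_nb_nV_n^\dagger)$. Then
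$$
\langle F^V,F^W\rangle=\operatorname{Re}\operatorname{tr}b_{n+1},\qquad
\|b_\ell\|_F^2-\|b_{\ell+1}\|_F^2=\|W_\ell b_\ell-b_{\ell+1}V_\ell\|_F^2 .
$$
If $\|F^W-F^V\|_2^2\le N\gamma$, then $\|b_{n+1}\|_F^2\ge N(1-\gamma)$. The decrements above therefore sum to at most $N\gamma$. So the following event $\mathcal E_\ell$ holds for at least half of the indices $0\le\ell\le n$:
$$
\|b_\ell\|_F^2\ge0.9N,\quad\text{and}\quad\|W_\ell b_\ell-DV_\ell\|_F^2\le Nt\ \text{ for some diagonal contraction }D .
$$

Condition on $W_0,\dots,W_{\ell-1}$, which determine $b_\ell$. If $\|b_\ell\|_F^2\ge0.9N$, then $k\ge13N/15$ of its diagonal entries have modulus at least $1/2$. Let $\mathsf W$ be the corresponding $k$ columns of $W_\ell$.

Discretize each entry of $D$ to accuracy $\sqrt t$. On $\mathcal E_\ell$, the matrix $\mathsf W$ then lies within Frobenius distance $4\sqrt{Nt}$ of one of at most $(9/t)^N$ fixed matrices $Q$.

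To bound the probability for one $Q$, realize $\mathsf W$ through the polar decomposition $\mathsf G=\mathsf WH$ of a standard complex Gaussian $N\times k$ matrix. The factors are independent, and $\|H\|\le C\sqrt N$ with probability at least $1/2$. When both events occur, $\mathsf G$ is within $CN\sqrt t$ of the real subspace $\{QH':H'=H'^\dagger\}$.

This subspace has codimension at least $2Nk-k^2\ge0.98N^2$. Bounding the Gaussian density by its maximum on the transverse ball gives probability at most $2(Ct)^{0.49N^2}$ for each $Q$, once $\delta_0$ is small. Since $N\ge3$,
$$
\Pr(\mathcal E_\ell\mid W_0,\dots,W_{\ell-1})\le2(9/t)^N(Ct)^{0.49N^2}\le(C't)^{N^2/7}.
$$
There are at most $2^{n+1}$ choices for the set of indices, so
$$
\Pr\big(\|F^W-F^V\|_2^2\le8N\delta\big)\le p:=(C\delta/L)^{N^2(L-1)/14}.
$$
By the triangle inequality, any fixed function is within squared distance $2N\delta$ of $F^W$ with probability at most $p$.

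By Markov's inequality, the protocol's output is this close with probability at least $1/2$. Data processing for relative entropy [16] gives
$$
I(W;\text{data})\ge\tfrac12\log(1/p)-\log2\ge\frac1C\,N^2L\log\frac L\delta .
$$
Each measurement has $N^2$ complex entries and total signal power $N$. Given all earlier data, it contributes at most $N^2\log\big(1+1/(N\varepsilon^2)\big)$ to the mutual information, by the Gaussian maximum-entropy bound. The chain rule now gives (b). ∎

## V. Discussion

For a full-depth circuit with $L=N+1$, at fixed noise and fixed small error, the measurement costs for large $N$ compare as follows.

| Method | Number of measurements |
|---|---|
| Path-feature regression [9] | $N^{\Theta(N)}$ |
| Any protocol varying one layer at a time, including [10,11] | at least of order $N^3$, by Theorem 2(c) |
| This work | $\Theta(N^2\log N)$, optimal among all protocols |

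As $\delta\to0$ with the other parameters fixed, the bound in Theorem 2(c) with $s=1$ exceeds the optimum by a factor of about $L/4$ for large $L$. The gain comes from using each measurement for all layers at once. The $\log L$ overhead of doubling is unavoidable in the regime (2), by Theorem 2(b).

One training run serves all later targets. Outside an event of probability at most $\delta$, (10) and (16) give
$$
\sup_\varphi\|\hat U(\varphi)-U(\varphi)\|\le Cn\eta\le C\sqrt{L\delta\,(1+\lambda/N)} .
$$
Any phases that realize a target on the model therefore realize it on the device up to this additional error. Finding those phases remains a separate optimization problem, which we do not address.

As in Ref. [9], we assume unitary mixers, calibrated phases without crosstalk, and complex-valued transfer-matrix data. References [10,11] also treat loss or incomplete phase information, which Theorem 1 does not cover. We do not claim that the additive term in (1) is optimal at very low noise. Without noise, the $L-1$ settings of Ref. [10] are fewer than ours. The absolute constants in that term have not been optimized, and we report no simulations.

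## References

1. J. Carolan *et al.*, Science **349**, 711 (2015).
2. N. C. Harris *et al.*, Optica **5**, 1623 (2018).
3. M. Reck, A. Zeilinger, H. J. Bernstein and P. Bertani, Phys. Rev. Lett. **73**, 58 (1994).
4. W. R. Clements *et al.*, Optica **3**, 1460 (2016).
5. M. Yu. Saygin *et al.*, Phys. Rev. Lett. **124**, 010501 (2020).
6. S. Kuzmin, I. Dyakonov and S. Kulik, Opt. Express **29**, 38429 (2021).
7. I. V. Kondratyev *et al.*, arXiv:2609.08552 (2026).
8. X.-Y. Song *et al.*, arXiv:2610.05229 (2026).
9. S. Kuzmin, I. Dyakonov and S. Straupe, *Leveraging machine learning features for linear optical interferometer control*, arXiv:2505.24032 (2025).
10. B. Bantysh, K. Katamadze, A. Chernyavskiy and Yu. Bogdanov, Opt. Express **31**, 16729 (2023).
11. B. I. Bantysh, A. Yu. Chernyavskiy, S. A. Fldzhyan and Yu. I. Bogdanov, arXiv:2401.06093 (2024).
12. Y. Sakamaki, T. Saida, T. Hashimoto and H. Takahashi, J. Lightwave Technol. **25**, 3511 (2007).
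13. Y. Hur, J. G. Hoskins, M. Lindsey, E. M. Stoudenmire and Y. Khoo, arXiv:2202.11788 (2022).
14. D. Kressner, B. Vandereycken and R. Voorhaar, SIAM J. Sci. Comput. **45**, A2610 (2023).
15. R. D. Gill and B. Y. Levit, Bernoulli **1**, 59 (1995).
16. T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. (Wiley, 2006).
17. R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018), Theorem 4.4.5.
18. J. A. Tropp, Found. Comput. Math. **12**, 389 (2012), Theorem 1.6.
19. P.-Å. Wedin, BIT **12**, 99 (1972).
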